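# Operator Growth in the Disordered Heisenberg Chain: Almost Factorial Lower Bounds and the Exact Averaged Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Frobenius norm $s(k)$ of the $k$-fold commutator $[H,\sigma^z_0]^{(k)}$ in the interacting XXZ chain with inhomogeneous fields. Symbolic calculations have suggested almost factorial growth for random fields, but the known proof for the Ising chain relies on a positivity property which the XXZ chain lacks. We prove $s(k)\ge(ck/\ln k)^k$ for almost every realization of any bounded, non-constant, stationary ergodic field, and for every phase of the interacting Aubry-André model. All but an exponentially small fraction of the norm lies on strings with length of order $k/\ln k$. For the box distribution of any strength $D>0$ we also find the exact rate of the disorder average, $[\mathbb E\,s(k)^2]^{1/2k}\sim w_Dk/(e\ln k)$. Here $w_D$ is the largest many-body bandwidth per site compatible with $|h_j|\le D$. The averaged spectral weight above frequency $\Omega$ is then $\exp[-(2/w_D+o(1))\,\Omega\ln\Omega]$. For the Heisenberg chain, $w_D\to4\ln2$ as $D\to0$.

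## I. Introduction

Non-interacting particles on a disordered chain are Anderson localized [1]. Whether localization survives interactions has been debated for decades, with the random-field Heisenberg chain as the standard test case [2]. One approach to this question is to follow a local operator $A$ under Euclidean time evolution,

$$A(\tau)=e^{\tau H}Ae^{-\tau H}=\sum_k\frac{\tau^k}{k!}[H,A]^{(k)} .\tag{I.1}$$

For one-body operators in a free-fermion chain, the norm of $[H,A]^{(k)}$ grows at most exponentially. In a general nearest-neighbor chain it is bounded by $(Ck/\ln k)^k$ [3–6]. According to the operator growth hypothesis, generic systems saturate this bound [5].

Weisse, Gerstner, and Sirker [7] showed that almost factorial growth is incompatible with strict exponential localization of $A$. For the random-field Heisenberg chain they supported such growth by symbolic calculations up to order $k=16$. A proof was available for the Ising chain in transverse and longitudinal fields, where Cao [8] found a gauge in which all commutator paths are positive. Sirker [9] recently resolved Cao's bound by support length. He noted that no such factorized gauge exists for the XXZ chain and posed the lower bound for this model as an open question. The lower bounds of Bouch [4] and of Shiraishi and Tasaki [10] concern two or more dimensions. Even for the Ising chain, the upper and lower constants in Ref. [8] do not match.

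Here we answer the question of Ref. [9] and determine the exact constant for the disorder average. Neither proof requires all commutator paths to be positive.

The lower bound comes from one Pauli coefficient, computed at a low order and then compared with the Lieb-Robinson bound [11] by complex analysis. Selecting strings which only few paths can reach is an idea familiar from Refs. [10,12]. The exact constant comes from a quantum transfer operator [13], written in a Poisson representation of the type used in Ref. [14].

## II. Outline and main results

We consider

$$H=\sum_j\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}+2h_j\sigma^z_j\right)\tag{II.1}$$

with real $\Delta\ne0$ and $|h_j|\le D$. The Liouvillian $\mathcal L=[H,\cdot\,]$ is self-adjoint for the scalar product $(X,Y)=\operatorname{tr}X^\dagger Y/\operatorname{tr}\mathbb 1$, whose norm we denote by $\|\cdot\|$. We set

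$$A=\sigma^z_0,\qquad s(k)=\|\mathcal L^kA\|,\qquad\Gamma(k)=\frac{\ln k}{k}\,s(k)^{1/k},\qquad v=2(2+|\Delta|).$$

Almost factorial growth means $\liminf\Gamma(k)>0$. Our first result is deterministic.

**Theorem 1.** Suppose that, for some $\delta,\rho>0$, the sequence $h_j$ or its mirror image $h_{-j}$ satisfies

$$\liminf_{N\to\infty}\frac1N\,\#\{0\le r<N:\ |h_{2r}-h_{2r+1}|\ge\delta\}>\rho .\tag{II.2}$$

Then, with $f=\rho/12$,

$$\liminf_{k\to\infty}\Gamma(k)\ \ge\ c:=\frac{f\delta}{e^2}\left(\frac{\sqrt{|\Delta|}}{v}\right)^{1/f}.\tag{II.3}$$

Moreover, there are $0<\eta<\Lambda$ such that Pauli strings with length outside $[\eta k/\ln k,\ \Lambda k/\ln k]$ carry a fraction of $s(k)$ which is exponentially small in $k$.

**Corollary 1.** Condition (II.2) holds almost surely for every bounded stationary ergodic field which is not constant in $j$. It holds for every phase of the Aubry-André field with nonzero amplitude and irrational frequency. For independent fields uniform on $[-D,D]$ with $D>0$, almost surely

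$$\frac{D}{48e^2}\left(\frac{\sqrt{|\Delta|}}{v}\right)^{24}\le\liminf\Gamma(k)\le\limsup\Gamma(k)\le\frac{2D+v}{e}.\tag{II.4}$$

For the second result, let $W_n$ be the largest spectral width $E_{\max}-E_{\min}$ of an open chain of $n$ sites, over all fields with $|h_j|\le D$. Cutting a bond changes the width by at most $v$, so $|W_{n+m}-W_n-W_m|\le v$. By Fekete's lemma there is a number $w_D$ with

$$|W_n-nw_D|\le v\qquad\text{for all }n.\tag{II.5}$$

**Theorem 2.** For independent fields uniform on $[-D,D]$, every $D>0$, every $\Delta\neq0$, and every $q>0$,

$$\lim_{k\to\infty}\frac{\ln k}{k}\,\big[\mathbb E\,s(k)^q\big]^{1/(qk)}=\frac{w_D}{e}.\tag{II.6}$$

**Corollary 2.** Let $\nu$ be the disorder-averaged infinite-temperature spectral measure of $A$. Then

$$\lim_{\Omega\to\infty}\frac{\ln\nu(|\omega|>\Omega)}{\Omega\ln\Omega}=-\frac2{w_D}.\tag{II.7}$$

Zero fields, Néel trial states in a staggered field, and the triangle inequality give $\max(w_0,4D)\le w_D\le w_0+4D$. For $\Delta=1$, the exact ground-state energy [15] gives $w_0=4\ln2$. The averaged rate therefore stays at or above $4\ln2/e$ for arbitrarily weak disorder.

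Section III collects general bounds. Section IV proves Theorem 1 and Corollary 1. In Sec. V we construct periodic fields whose growth rate is arbitrarily close to $w_D/e$, and in Sec. VI we pass to the disorder average.

## III. General bounds on the growth of the norm

We work on an open chain $[-M,M]$ with $M\ge k$, so that $s(k)$ takes its infinite-volume value. We write $X(t)=e^{t\mathcal L}X$ for complex $t$. The letter $K$ denotes constants which may depend on fixed parameters and times, but not on $k$, $M$, or any length.

Let $H_I$ and $\mathcal L_I$ be the restrictions to an interval $I$. Let $\mathcal V_j$ be the commutator with the exchange term on the bond $(j-1,j)$. Its norm is at most $v$.

### A. Upper bounds

The following is a version of the standard cluster count [3,6] which keeps the bandwidth.

On an operator supported in $I$, the Liouvillian acts as $\mathcal L_I$ plus two boundary terms $\mathcal V$, each of which extends the interval by one site. Iterating this decomposes $\mathcal L^kX$ into histories. Let $(\mathcal L^kX)_{\ge m}$ collect those with at least $m$ extensions.

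Suppose that $X$ is supported in $I_0$, and that the width of $H_I$ is at most $w|I|+C$ for all $I\supseteq I_0$. The histories with $n$ extensions contribute at most $\binom kn(2v)^nW^{k-n}\|X\|$, where $W=w(|I_0|+n)+C$. Using $W^{k-n}\le(k-n)!\,\tau^{n-k}e^{\tau W}$, we obtain for every $\tau>0$

$$\|(\mathcal L^kX)_{\ge m}\|\le\|X\|\,\frac{k!}{\tau^k}\,e^{\tau(w|I_0|+C)}\sum_{n\ge m}\frac{(2v\tau e^{w\tau})^n}{n!}.\tag{III.1}$$

We apply this to $A$ twice. First take $m=0$ and $w\tau=(1-\varepsilon)\ln k$, and let $\varepsilon\to0$ after $k\to\infty$. Then take $m\ge\Lambda k/\ln k$ and $w\tau=\frac12\ln k$. The results are

$$\limsup\Gamma(k)\le\frac we,\qquad\|(\mathcal L^kA)_{\ge m}\|^{1/k}\le\big(2e^{-\Lambda/2}+o(1)\big)\frac{wk}{e\ln k}.\tag{III.2}$$

With $w=w_D$ and $C=v$, these bounds are uniform in the fields.

The same expansion gives

$$\|X(t)\|\le\|X\|\exp\!\big[|t|(w|I_0|+C)+2v|t|e^{w|t|}\big].\tag{III.3}$$

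This also holds in operator norm. It remains true if maps of norm one acting inside $I_0$ are inserted at intermediate times.

Finally, let $\mathcal L'$ differ from the Liouvillian $\mathcal L$ of an open chain by one or two bonds. The bond closing the chain to a ring is allowed. By (III.3), $e^{\tau\mathcal L}(\mathcal L'-\mathcal L)e^{-\tau\mathcal L}$ is bounded. Grönwall's inequality then gives, as in Ref. [3],

$$\|e^{\tau\mathcal L'}e^{-\tau\mathcal L}\|\le K.\tag{III.4}$$

### B. What a small moment implies outside the light cone

Let $Q_b$ project onto Pauli strings which act nontrivially on some site $\ge b$, and let $\mathcal L_{\le b}$ be the restriction to sites $\le b$. Duhamel's formula gives $A(t)=\sum_{b\ge0}A_b(t)$, where $A_b$ is supported on sites $\le b$ and

$$\begin{aligned}A_b(t)&=t^b\int_{0<\theta_1<\dots<\theta_b<1}Y_b(t;\theta)\,d^b\theta,\\ Y_b&=e^{t(1-\theta_b)\mathcal L_{\le b}}\,\mathcal V_b\,e^{t(\theta_b-\theta_{b-1})\mathcal L_{\le b-1}}\cdots\mathcal V_1\,e^{t\theta_1\mathcal L_{\le0}}A .\end{aligned}\tag{III.5}$$

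The sum $\sum_{b'\ge b}A_{b'}$ is the same integral with $\mathcal L$ in the leftmost exponential. For imaginary $t$ all exponentials are unitary, and we recover the Lieb-Robinson bound

$$\|Q_bA(iy)\|\le(v|y|)^b/b!\,.\tag{III.6}$$

**Lemma 1.** Suppose $s(k)\le\Omega^k$. Let $\omega_c>\Omega$ and $\epsilon_k=(\Omega/\omega_c)^k$. Split $A=A_<+A_>$, where $A_<$ is the spectral component with $|\mathcal L|\le\omega_c$. Then

$$\|\mathcal L^mA_>\|\le\omega_c^m\epsilon_k\qquad(0\le m\le k).\tag{III.7}$$

If $t_0>0$ and $b!\,\epsilon_k\le(vt_0)^b$, then for all complex $t$

$$\|Q_bA_<(t)\|\le\frac{2\,[v(t_0+|t|)]^b}{b!}\,e^{\omega_c|\operatorname{Re}t|}.\tag{III.8}$$

*Proof.* Equation (III.7) is Markov's inequality. The function $Q_bA_<(t)\,e^{-\omega_ct}(t_0+t)^{-b}$ is bounded and holomorphic for $\operatorname{Re}t\ge0$. On the imaginary axis, (III.6) and (III.7) bound its norm by $v^b/b!+\epsilon_kt_0^{-b}\le2v^b/b!$. By the Phragmén-Lindelöf principle this bound holds in the whole half-plane. The left half-plane is treated in the same way. ∎

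## IV. The XXZ chain with random or quasi-periodic fields

### A. A Pauli string without cancellations

Let $l=2N$ with $N\ge4$. For $0\le r<N$ we call the pair of sites $(2r,2r+1)$ *dimer* $r$, and set $\delta_r=h_{2r}-h_{2r+1}$. For $0\le r\le N$ we call the bond $(2r-1,2r)$ *link* $r$. Thus dimer $r$ lies between links $r$ and $r+1$.

Choose a set $S$ of $n$ marked dimers in $1\le r\le N/2$, whose indices differ by at least three. Let $P_S$ be the string with $\sigma^x\sigma^y$ on marked dimers, $\sigma^x\sigma^x$ on the other dimers, and $\sigma^z$ on site $l$.

**Lemma 2.**

$$|(P_S,\mathcal L^{l+n}A)|\ge(4|\Delta|)^N\prod_{r\in S}4N|\delta_r| .\tag{IV.1}$$

*Proof.* Expand $\mathcal L^{l+n}$ in words, that is, ordered sequences of $l+n$ Pauli terms of $H$. In a contributing word, the product of all terms with $A$ equals $P_S$ up to a phase. Each of the $l$ bonds between sites $0$ and $l$ must also be used. We call every term other than the first use of one of these bonds *surplus*. There are exactly $n$ surplus terms, and we first locate them.

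Let $m_r$ count the marked dimers $r'\ge r$, and let $n_r$ count the field terms on sites $\ge2r$. Multiply together the Pauli matrices on all sites $\ge2r$, ignoring phases. For $P_S$ the result is $(\sigma^z)^{1+m_r}$. A bond term $\sigma^a\sigma^a$ affects this product only if it lies on link $r$, where it contributes its label $\sigma^a$. Hence the labels on link $r$ multiply to $(\sigma^z)^{1+m_r+n_r}$ for $r\ge1$, and to $(\sigma^z)^{m_0+n_0}$ for $r=0$.

Call link $r$ *odd* if $m_r+n_r$ is odd. An odd link carries a surplus term, because it is used at least twice if $r\ge1$ and at least once if $r=0$. An even link $r\ge1$ which is used once carries $\sigma^z\sigma^z$.

For $r\in S$ we have $m_r-m_{r+1}=1$. So either an adjacent link is odd, or a field term acts on dimer $r$. The cell formed by the fields of dimer $r$ and its two links therefore contains a surplus term. These $n$ cells are disjoint. Each thus contains exactly one surplus term, and there are none elsewhere.

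Suppose that link $r+1$ were odd for some $r\in S$. Dimer $r+1$ is unmarked and carries no field term, so link $r+2$ would be odd too. But this link belongs to no cell, a contradiction. The same argument excludes an odd link $r$.

We conclude that each marked dimer carries one field term. Every bond between $0$ and $l$ is used once, necessarily from left to right, and links $1,\dots,N$ carry $\sigma^z\sigma^z$.

To evaluate these words, set $F_\pm=\sigma^+\sigma^-\pm\sigma^-\sigma^+$. The dimer bond, the following link, and the two fields of the dimer act as

$$\sigma^z\otimes\mathbb 1\mapsto-4F_-,\qquad F_\pm\otimes\mathbb 1\mapsto-2\Delta\,F_\mp\otimes\sigma^z,\qquad F_\pm\mapsto4\delta_rF_\mp .$$

The last two maps commute, and the fields give zero if they act before the dimer bond. Every admissible order therefore yields the same operator. Since $F_+=\frac12(\sigma^x\sigma^x+\sigma^y\sigma^y)$ and $F_-=\frac i2(\sigma^y\sigma^x-\sigma^x\sigma^y)$, its $P_S$ coefficient has modulus $(4|\Delta|)^N\prod_{r\in S}4|\delta_r|$.

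Each field term can be placed in any of at least $N$ gaps after its dimer bond. There are thus at least $N^n$ admissible orders. ∎

### B. The lower bound

By reflection we may assume (II.2) for $h_j$ itself. Suppose that $\Gamma(k)\le c'$ for infinitely many $k$, where $0<c'<c$. Choose $\beta>0$ with $e^\beta c'<c$. For these $k$, apply Lemma 1 with

$$\Omega=c'k/\ln k,\qquad\omega_c=e^{1+\beta}\Omega,\qquad\epsilon_k=e^{-(1+\beta)k}.$$

Let $l$ be the largest even integer not exceeding $k/\ln k$, so that $l^l\le e^k$. Put $n=\lceil fl\rceil$. Among the dimers in $[1,N/2]$ with $|\delta_r|\ge\delta$, select every third one. For large $k$, (II.2) then provides $n$ admissible marks, and Lemma 2 gives

$$|(P_S,\mathcal L^{l+n}A)|\ge(2\sqrt{|\Delta|})^l(2\delta l)^n.\tag{IV.2}$$

By (III.7), the contribution of $A_>$ is at most $K^ll^ne^{-\beta k}$. Since $l=o(k)$, this is eventually less than half of the right-hand side.

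For $A_<$ we use (III.8) with $b=l$ and $t_0=n/\omega_c$. The hypothesis holds because $t_0$ tends to a positive constant and $l!\,\epsilon_k\le e^{-\beta k}$. As $Q_lP_S=P_S$, Cauchy's estimate on the circle $|t|=t_0$ yields

$$|(P_S,\mathcal L^{l+n}A_<)|\le\frac{(l+n)!}{l!}\,2(2v)^l\,\frac{e^{\omega_ct_0}}{t_0^n}\le2(2v)^l(2l)^n\left(\frac{e\omega_c}n\right)^n.$$

Comparison with (IV.2) gives

$$\omega_c\ge4^{-1/n}\,\frac{n\delta}e\left(\frac{\sqrt{|\Delta|}}v\right)^{l/n}=(ec+o(1))\frac k{\ln k}.$$

This contradicts $e^\beta c'<c$ and proves (II.3).

### C. Spatial support

Strings of length greater than $m$ require at least $m$ extensions. For large $\Lambda$, Eqs. (III.2) and (II.3) show that lengths above $\Lambda k/\ln k$ carry an exponentially small fraction of $s(k)$.

For short strings, put $w=v+4D$, $\eta=c/(8w)$, and $j=\lceil\eta k\rceil$. Let $X$ have norm one and be supported on an interval of at most $\eta k/\ln k$ sites. Equation (III.1) with $C=0$ and $w\tau=\frac12\ln k$ gives $\|\mathcal L^jX\|\le(2w\eta k/\ln k)^j$ for large $k$. Hölder's inequality gives $s(k-j)\le s(k)^{1-j/k}$. Therefore

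$$|(X,\mathcal L^kA)|\le\|\mathcal L^jX\|\,s(k-j)\le\left(\frac{2w\eta}{\Gamma(k)}\right)^js(k)\le2^{-j}s(k).$$

At most $2k+1$ such intervals are needed to cover all short strings. This completes the proof of Theorem 1. ∎

### D. Specific fields

For a non-constant ergodic field, the event $|h_j-h_{j+1}|\ge\delta$ has positive probability for some $\delta>0$. By Birkhoff's theorem for the shift by two sites, its frequencies on even and on odd bonds exist almost surely and agree in the two directions. At least one of them is positive. Condition (II.2) tests even bonds to the right, and its mirror image tests odd bonds to the left, so one of the two holds.

For the Aubry-André field, (II.2) follows from the equidistribution of an irrational rotation.

For the box distribution, $|h_0-h_1|\ge D/2$ has probability $9/16$, so we may take $\delta=D/2$ and $\rho=1/2$. The width of $H_I$ is at most $v|I|+4\sum_{j\in I}|h_j|$. The strong law of large numbers and (III.2) give the upper bound in (II.4). This proves Corollary 1. ∎

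## V. Periodic fields and the many-body bandwidth

In this section $D>0$ and the fields have even period $p\ge4$.

### A. The front operator and its transfer operator

Let $(J_x,J_y,J_z)=(1,1,\Delta)$, and give the bond $(j-1,j)$ a label $a_j\in\{x,y,z\}$. For an interval $I$ define

$$\psi_I^{aa'}=\sum_{\text{inner labels}}\ \prod_{\text{inner bonds}}J_{a_j}\ \bigotimes_{j\in I}[\sigma^{a_{j+1}},\sigma^{a_j}],\tag{V.1}$$

where the two outer labels are fixed to $a$ and $a'$. The first term of $A(t)$ which fails to commute with $\sigma^z_l$ is described by

$$\psi_l:=[\sigma^z_l,\mathcal V_l\cdots\mathcal V_1A]=\psi^{zz}_{[0,l]}.$$

On a ring of $n$ sites, with $n$ a multiple of $p$ and Liouvillian $\mathcal L^\circ$, put $\psi^\circ_n=\sum_aJ_a\psi^{aa}_{[1,n]}$. For $\tau\ge0$ let

$$Z_n(\tau)=\|e^{\tau\mathcal L^\circ}\psi_n^\circ\|^2,\qquad\Phi(\tau)=\limsup_n\frac{\ln Z_n(\tau)}{2n},\qquad u=\lim_{\tau\to\infty}\frac{\Phi(\tau)}\tau.\tag{V.2}$$

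The functions $\ln Z_n/2n$ are convex and uniformly Lipschitz. Hence $\Phi$ has the same properties once it is finite at one point, which Lemma 3 will ensure. The operator $\psi^\circ_n$ is invariant under translations and reflections of the ring, so $\Phi$ does not change when the fields are shifted or mirrored.

To define the transfer operator, write

$$\mathcal V_j=\sum_{\alpha=1}^6c_\alpha M^\alpha_{j-1}M^\alpha_j.$$

Here $M^\alpha$ is left or right multiplication by a Pauli matrix, $c_\alpha=\pm J_a$, and $\sum_\alpha|c_\alpha|=v$. Each $M^\alpha$ is unitary on single-site operators.

A *bond configuration* $\xi$ consists of an initial label $\alpha_0$ and a finite set of $|\xi|$ labeled times in $[0,1]$. The measure $d\xi$ gives weight $|c_{\alpha_0}|$ to the initial label and $|c_\alpha|d\theta$ to each time. Thus $\int x^{|\xi|}d\xi=ve^{vx}$.

For $\operatorname{Re}t>0$ and $0\le\theta\le\theta'\le1$, we define a single-site operator $\varphi_j(\xi,\xi')$. It vanishes unless all times of $\xi$ exceed $\theta$ and all times of $\xi'$ exceed $\theta'$. Otherwise we start from $\mathbb 1$ and apply the following maps in time order:

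- the initial insertions $M^{\alpha_0}$ at $\theta$ and $M^{\alpha_0'}$ at $\theta'$, in this order if $\theta=\theta'$;
- $M^\alpha$ at each labeled time of $\xi$ and $\xi'$;
- in between, and up to time $1$, the evolution generated by $t[2h_j\sigma^z,\cdot\,]$.

We multiply the result by $t^{(|\xi|+|\xi'|)/2}$ and by the signs of all $c_\alpha$ occurring in $\xi$.

Let $T_j(t;\theta,\theta')$ be the integral operator on $L^2(d\xi\,d\tilde\xi)$ with kernel $\big(\varphi_j(\tilde\xi,\tilde\xi'),\varphi_j(\xi,\xi')\big)$. By Cauchy-Schwarz,

$$\|T_j\|_{\rm HS}\le\iint\|\varphi_j\|^2\,d\xi\,d\xi'\le v^2e^{(2v+8D)|t|}.\tag{V.3}$$

By dominated convergence, $T_j$ is continuous in $(t,\theta,\theta')$ in this norm.

In the Dyson expansion in the bonds, each term factorizes over the sites into the operators $\varphi_j$. Consequently

$$\operatorname{tr}\big[T_1(t;\theta,\theta)\cdots T_n(t;\theta,\theta)\big]=Z_n\big((1-\theta)\operatorname{Re}t\big),\tag{V.4}$$

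$$\|Y_b(t;\theta)\|^2\le K\,\big\|T_1(t;\theta_1,\theta_2)\cdots T_{b-1}(t;\theta_{b-1},\theta_b)\big\|.\tag{V.5}$$

In (V.4) we used that the imaginary part of $t$ acts unitarily. In (V.5), the sites $\le0$ and the site $b$ supply two boundary vectors. For a given configuration $\xi$ on the adjacent bond, their amplitudes are at most $K|t|^{|\xi|/2}$, by (III.3) with insertions. Both boundary vectors thus have bounded norm.

The one-period product $\mathbf T=T_1\cdots T_p$ in (V.4) is trace class. Let $\lambda_i$ be its eigenvalues and $\lambda_*$ its spectral radius. Lidskii's theorem [16] gives $\operatorname{tr}\mathbf T^m=\sum_i\lambda_i^m$.

If $\lambda_*>0$, finitely many eigenvalues have modulus $\lambda_*$, and the others contribute $o(\lambda_*^m)$. The phases of the leading terms return simultaneously close to $1$ on a set of $m$ with bounded gaps. Hence

$$\lambda_*=e^{2p\Phi((1-\theta)\operatorname{Re}t)},\qquad|\operatorname{tr}\mathbf T^m|\ge\tfrac12\lambda_*^m\ \text{ on a set of $m$ with bounded gaps.}\tag{V.6}$$

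### B. A single ring bounds the growth rate

**Lemma 3.** For every even $p\ge4$ there are $p$-periodic fields with $|h_j|\le D$ such that

$$u\ge\frac{p\,w_D-6v-8D-1}{p-2}.\tag{V.7}$$

*Proof.* On the ring of $p$ sites, let $E_\pm$ be the highest and lowest energies at zero magnetization. In this sector the off-diagonal elements of $H$ are nonnegative and connect all basis states. A $\pi$ rotation of every second spin about the $z$ axis reverses their sign. By the Perron-Frobenius theorem, both levels are simple for all real fields.

Their projections $P_\pm$ are therefore real analytic in $h\in\mathbb R^p$, and so is

$$O(h)=\|P_+\psi^\circ_pP_-\|^2.$$

This function is not identically zero. In a large staggered field, the two eigenvectors approach the two Néel states. Their matrix element is the coefficient of $\sigma^+\sigma^-\cdots\sigma^+\sigma^-$ in $\psi_p^\circ$. Write each bond as $2\sigma^+\sigma^-+2\sigma^-\sigma^++\Delta\sigma^z\sigma^z$. This string arises only if hopping and $\sigma^z\sigma^z$ bonds alternate. Each of the two alternating patterns contributes $(8\Delta)^{p/2}$, and the sum is nonzero. Thus $O(h)>0$ on a dense set of fields.

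Now take fields $h'$ which attain $W_{p/2}$, and place $(h',-h')$ on the ring. Choose a highest and a lowest eigenvector of the first half with definite magnetization. Tensor each with its spin-flipped copy on the second half. These trial states have zero magnetization, and (II.5) gives

$$E_+-E_-\ge2W_{p/2}-2v\ge pw_D-4v.$$

A small change of the fields inside $[-D,D]^p$ makes $O(h)>0$ while keeping $E_+-E_-\ge pw_D-4v-1$.

Take $t=\tau>0$ and $\theta=0$. The Weyl-Horn inequalities [16] bound $\sum_i|\lambda_i|^{2/p}$ by $\sum_i\prod_js_i(T_j)^{2/p}$, where $s_i$ denotes the decreasing singular values. By Hölder's inequality, this is at most $\prod_j\|T_j\|_{\rm HS}^{2/p}$. Combining this with (V.3), (V.4), and (V.6), we find

$$O(h)\,e^{2\tau(E_+-E_-)}\le Z_p(\tau)\le\lambda_*^{1-2/p}\sum_i|\lambda_i|^{2/p}\le e^{2(p-2)\Phi(\tau)}\,v^4e^{2(2v+8D)\tau}.$$

In particular $\Phi$ is finite. Taking logarithms and letting $\tau\to\infty$ gives (V.7). ∎

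The overlap $O(h)$ may be extremely small. Its size drops out because $p$ is fixed before $\tau\to\infty$. From now on we fix such fields, with $p$ large enough that $u>0$.

### C. Bounds on the front

**Lemma 4.**

(a) For each $\tau>0$, we have $\|e^{\tau\mathcal L}\psi_l\|\ge K^{-1}e^{\Phi(\tau)l}$ on a set of $l$ with bounded gaps.

(b) For each $\varepsilon>0$, uniformly for $t$ in a compact subset of $\operatorname{Re}t>0$,

$$\|Q_bA(t)\|\le\frac K{b!}\left[\frac{e^\varepsilon|t|}{\operatorname{Re}t}\int_0^{\operatorname{Re}t}e^{\Phi(x)}dx\right]^b.\tag{V.8}$$

The same bound holds for the spreading of any $\sigma^z_j$ in either direction.

*Proof of (a).* Let $I=[2,l-2]$, with $n=l-3$ a multiple of $p$. Then

$$\psi_l=\sum_{a,a'}J_aJ_{a'}\ \psi^{za}_{[0,1]}\otimes\psi_I^{aa'}\otimes\psi^{a'z}_{[l-1,l]}.$$

The three operators $\psi^{za}_{[0,1]}$ are nonzero multiples of $\sigma^x\sigma^z$, $\sigma^y\sigma^z$, and $\sigma^x\sigma^x+\sigma^y\sigma^y$. They are mutually orthogonal, and the same holds at the right end. Using (III.4) to open the ring, we obtain

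$$Z_n(\tau)^{1/2}\le K\sum_a\|e^{\tau\mathcal L_I}\psi_I^{aa}\|\le K\|e^{\tau\mathcal L_I}\psi_l\|.$$

Let $\mathcal L'$ be $\mathcal L$ without the two bonds adjacent to $I$, and let $\mathcal L''$ be the Liouvillian of either outer piece. For a two-site operator $X$ in that piece, (III.3) gives

$$\|X\|^2\le\|e^{\tau\mathcal L''}X\|\,\|e^{-\tau\mathcal L''}X\|\le K\|e^{\tau\mathcal L''}X\|\,\|X\|.$$

So the outer evolutions are bounded below on two-site operators, and this persists under tensor products. Hence

$$\|e^{\tau\mathcal L_I}\psi_l\|\le K\|e^{\tau\mathcal L'}\psi_l\|\le K\|e^{\tau\mathcal L}\psi_l\|,$$

where the last step uses (III.4) again. Equation (V.6) finishes the proof.

*Proof of (b).* Fix a point $(t_*,\theta_*)$. By Gelfand's formula and (V.6), some power $\mathbf T^m$ has norm below $\exp\{2pm[\Phi((1-\theta_*)\operatorname{Re}t_*)+\varepsilon/2]\}$. By continuity, a block of $m$ periods satisfies

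$$\Big\|\prod_jT_j(t;\theta_j,\theta_{j+1})\Big\|\le\prod_je^{2\Phi((1-\theta_j)\operatorname{Re}t)+2\varepsilon}\tag{V.9}$$

whenever all $(t,\theta_j)$ lie in a neighborhood of $(t_*,\theta_*)$.

Take a finite cover by such neighborhoods and a common multiple of the corresponding $m$. This gives one block length and a number $\kappa>0$ such that (V.9) holds for every block along which $\theta$ increases by less than $\kappa$. Since the $\theta_j$ are ordered in $[0,1]$, at most $1/\kappa$ blocks violate this condition. These blocks and an incomplete last block cost a constant factor.

Equation (V.5) now gives

$$\|Y_b\|\le K\prod_{j=1}^be^{\Phi((1-\theta_j)\operatorname{Re}t)+\varepsilon}.$$

Integration over the simplex bounds $\|A_b(t)\|$ by the right-hand side of (V.8). Summing over $b'\ge b$ changes only $K$. The last claim follows from the shift and mirror invariance of $\Phi$. ∎

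### D. From the front to the moments

**Lemma 5.** For these fields, $\liminf\Gamma(k)\ge u/e$.

The idea is to let $A$ and $B=\sigma^z_l$ grow toward each other. Their commutator is known near $t=0$ from Lemma 4(a), and Lemma 4(b) bounds it with a matching exponential rate. A small moment would improve this upper bound and violate the maximum principle.

*Proof.* Suppose that $\Gamma(k)\le e^{-1-4\beta}u$ for infinitely many $k$, with $0<\beta\le\frac12$.

*Choice of constants.* Consider the rectangle $\mathcal R=\{|\operatorname{Re}t|\le R,\ |\operatorname{Im}t|\le\pi/u\}$, and write $x=e^{u\operatorname{Re}t}$. Let $x_0=4^{1/\beta}$, and let $E$ be the part of the horizontal sides on which $x_0\le x\le2x_0$.

For $e^{uR}\ge4x_0$, the harmonic measure of $E$ seen from $0$ increases with $R$. It is therefore at least some $\gamma>0$ independent of $R$. Fix $\eta>0$ with $(1+\eta)^22^{-\gamma/2}<1$. Then fix $R$ so large that also

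$$|e^{ut}-1|\ge\frac{1+x}{1+\eta}\qquad\text{on }\partial\mathcal R.\tag{V.10}$$

This is possible because $|e^{ut}-1|=1+x$ on the horizontal sides.

The slope of the convex function $\Phi$ increases to $u$. As $\tau\to\infty$, we thus have $\Phi(\tau+a)-\Phi(\tau)\to ua$ uniformly for $|a|\le R$, and $e^{-\Phi(\tau)}\int_0^\tau e^\Phi\to1/u$. Put $y=(1+\eta)e^{\Phi(\tau)}/u$. By Lemma 4(b), we can fix $\tau$ so large that on $\mathcal R$

$$\|Q_iA(\tau+t)\|\le K\frac{(xy)^i}{i!},\tag{V.11}$$

and that the part of $B(\tau)$ reaching $j$ sites to the left has norm at most $Ky^j/j!$. Since $\Phi(\tau)/\tau\to u$, we may also require on $\mathcal R$ that

$$v(1+|\tau+t|)\exp\!\big[e^{-\beta/2}u(\tau+R)\big]\le xy/2.\tag{V.12}$$

*Use of the small moment.* For large $k$ in the assumed sequence, choose $l=k/\ln k+O(1)$ from the set in Lemma 4(a). Apply Lemma 1 with $t_0=1$ and

$$\Omega=e^{-1-4\beta}\frac{uk}{\ln k},\qquad\omega_c=e^{1+2\beta}\Omega,\qquad\epsilon_k=e^{-(1+2\beta)k}.$$

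For $(1-\beta)l\le i\le(1+\beta)l$ and large $k$, we have $i!\le e^{(1+\beta)k+o(k)}$ and $\omega_c\le e^{-\beta/2}ui$. So (III.8) applies to $A_<$.

For the remainder, fix $q_0>1$ with $(1+2\beta)(1-1/q_0)>1+\beta$. Hölder's inequality for the spectral measure and (III.3) give

$$\|A_>(\tau+t)\|\le\epsilon_k^{1-1/q_0}\,\|A(q_0(\tau+\operatorname{Re}t))\|^{1/q_0}\le K/i!\,.$$

Together with (V.12), this improves (V.11) to

$$\|Q_iA(\tau+t)\|\le K\frac{(xy/2)^i}{i!}\qquad\text{for }(1-\beta)l\le i\le(1+\beta)l.\tag{V.13}$$

*The commutator.* By (III.5),

$$G(t):=[B(\tau),A(\tau+t)]=e^{\tau\mathcal L}[B,A(t)]=\frac{t^l}{l!}\,e^{\tau\mathcal L}\psi_l+O(t^{l+1}).$$

Decompose $A(\tau+t)$ by its rightmost site $i$, and $B(\tau)$ by its leftmost site $l-j$. Strings not extending beyond the starting site are assigned to $i=0$ or $j=0$, and we set $Q_0=1$. Only pairs with $i+j\ge l$ contribute.

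If the supporting half-lines of two operators share $m$ sites, expansion in Pauli strings on these sites gives $\|XX'\|\le4^m\|X\|\|X'\|$. Hence, on $\mathcal R$,

$$\|G(t)\|\le K\sum_{i+j\ge l}4^{i+j-l}\,\|Q_iA(\tau+t)\|\,\frac{y^j}{j!}\le K\frac{[(1+x)y]^l}{l!}.\tag{V.14}$$

On $E$ this bound improves by a factor $2^{-l/2}$, as we see by splitting the sum:

- Terms with $i<(1-\beta)l$ sum to at most $K(2x^{1-\beta}y)^l/l!$, and $2x^{-\beta}\le\frac12$.
- Terms with $(1-\beta)l\le i\le(1+\beta)l$ gain a factor $2^{-l/2}$ from (V.13).
- Terms with $i>(1+\beta)l$ sum to at most $K^l/\lceil(1+\beta)l\rceil!$, which is negligible.

The function $g(t)=l!\,u^lG(t)/(e^{ut}-1)^l$ is holomorphic on $\mathcal R$, with $g(0)=e^{\tau\mathcal L}\psi_l$. By (V.10) and (V.14), its norm is at most $K[(1+\eta)^2e^{\Phi(\tau)}]^l$ on $\partial\mathcal R$. On $E$ this bound is smaller by $2^{-l/2}$. Since $\ln\|g\|$ is subharmonic,

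$$\|e^{\tau\mathcal L}\psi_l\|\le K\big[2^{-\gamma/2}(1+\eta)^2\big]^le^{\Phi(\tau)l}.$$

For large $l$ this contradicts Lemma 4(a). ∎

## VI. The disorder average

### A. Exact growth rate

The upper bound in Theorem 2 is (III.2) with $w=w_D$. For the lower bound, let $0<\varepsilon<w_D/2$. By Lemmas 3 and 5 with $p$ large, there are periodic fields $h^*$ in $[-D,D]$ with

$$\liminf\Gamma(k;h^*)\ge(w_D-\varepsilon)/e.$$

It remains to show that one configuration controls the average.

Set $m=\lceil4k/\ln k\rceil$ and $X(h)=\mathcal L_{[-m,m]}^kA$. Only histories with more than $m$ extensions can leave $[-m,m]$. Since $2e^{-2}<1/3$, the estimate behind (III.2) gives, uniformly in $h$ and for large $k$,

$$\|\mathcal L^kA-X(h)\|\le\left(\frac{w_Dk}{3e\ln k}\right)^k.\tag{VI.1}$$

The operator $X(h)$ is a polynomial of total degree at most $k$ in only $N=2m+1=o(k)$ fields. Expand it in products of normalized Legendre polynomials. The polynomial of degree $d$ is bounded by $\sqrt{2d+1}$ on $[-D,D]$. Cauchy-Schwarz and the inequality between arithmetic and geometric means give

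$$\|X(h^*)\|^2\le\binom{k+N}N\left(1+\frac{2k}N\right)^N\mathbb E\|X\|^2=e^{o(k)}\,\mathbb E\|X\|^2.\tag{VI.2}$$

The error (VI.1) is exponentially smaller than $s(k;h^*)$. Thus $\mathbb E\,s(k)^2\ge e^{-o(k)}s(k;h^*)^2$, and $\varepsilon\to0$ proves (II.6) for $q=2$.

For $q>2$ we use Jensen's inequality. For $q<2$ we use $\mathbb E\,s^q\ge\mathbb E\,s^2/(\sup_hs)^{2-q}$ together with the uniform upper bound. This proves Theorem 2. ∎

### B. High-frequency tail

Put $\Omega_k=w_Dk/\ln k$. Theorem 2 states that

$$\mu_k:=\int\omega^{2k}d\nu=(\Omega_k/e)^{2k}e^{o(k)}.$$

Markov's inequality gives $\nu(|\omega|>\Omega_k)\le e^{-2k+o(k)}$.

For the reverse bound, fix a positive $z\ne1$ and let $k'=\lfloor zk\rfloor$. Consider the region $|\omega|>z\Omega_k$ if $z>1$, or $|\omega|<z\Omega_k$ if $z<1$. Its contribution to $\mu_k$ is at most

$$(z\Omega_k)^{2k-2k'}\mu_{k'}=(ze^{1-z})^{2k}e^{o(k)}\mu_k,$$

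which is an exponentially small fraction of $\mu_k$.

Taking $z=1\pm\varepsilon$, we see that at least half of $\mu_k$ comes from the window between the two regions. Therefore

$$\nu\big(|\omega|\ge(1-\varepsilon)\Omega_k\big)\ge[e(1+\varepsilon)]^{-2k}e^{-o(k)}.$$

Since $k\sim\Omega_k\ln\Omega_k/w_D$ and $\Omega_{k+1}/\Omega_k\to1$, Corollary 2 follows. ∎

## VII. Conclusions

We have proved that $\sigma^z_0$ grows almost factorially in the interacting XXZ chain, for almost every realization of the random fields and at every disorder strength. The same holds for discrete bounded disorder and for Aubry-André fields. This establishes the behavior inferred from symbolic calculations in Ref. [7] and answers the question of Ref. [9]. It rules out strict exponential localization, $\|[H,A]^{(k)}_l\|\le C^ke^{-\kappa l}$, in all of these models. The weight of the commutator instead moves to lengths of order $k/\ln k$.

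For the disorder average, the upper and lower bounds coincide. Both the growth rate and the high-frequency tail are fixed by the static quantity $w_D$. By the ergodic theorem, the averaged moments are also those obtained by averaging over the starting site in one infinite sample.

We have not determined the exact rate at a fixed site of a typical sample, and the lower constant in (II.4) is far from optimal. For $D>2+|\Delta|$, Eq. (II.4) and $w_D\ge4D$ show that the typical rate is strictly below the averaged one, so rare regions dominate the average. The bandwidth per site of a typical sample is a natural candidate for the typical rate.

Our results do not decide whether a quasi-local unitary maps $H$ onto interacting conserved charges, or whether transport persists at long times. The moments studied here are governed by frequencies of order $k/\ln k$, and they give no control over the low frequencies which determine transport.
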